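\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}

\numberwithin{equation}{section}

\title{Cohomological finite generation for smooth Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth complex Artin stacks have finitely generated cohomology with all constructible coefficients: the only obstruction is the monodromy of the generic stabilizer. For normal stacks with affine diagonal, we show that finite generation can fail even when the generic stabilizer is trivial.
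\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the rational cohomology ring of an Artin stack.

By a \emph{stack}, we mean an Artin stack of finite type over $\C$ whose diagonal is quasi-compact and separated. Points are $\C$-points, and $G_x$ is the stabilizer of a point $x$. It need not be affine. Cohomology is singular cohomology, with coefficients in $\Q$ unless others are displayed, and $D^b_c(X)$ is the bounded derived category of algebraically constructible sheaves of $\Q$-vector spaces on $X$ (see \cite{Sun}).

We say that $X$ satisfies \emph{cohomological finite generation} if $H^*(X)$ is a finitely generated algebra and $H^*(X,\mathcal K)$ is a finite $H^*(X)$-module for every $\mathcal K\in D^b_c(X)$. Quotients of algebraic spaces by $\mathrm{GL}_n$ have this property, by an argument with Chern classes which goes back to Venkov \cite{Ven} and Quillen \cite{Qui}.

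Hansen \cite{Han} asked whether $H^*(X)$ is finitely generated whenever $X$ has affine diagonal. Nath \cite{Nat} recently gave a non-normal counterexample. He also proved cohomological finite generation for smooth stacks with quasi-affine diagonal, and found a smooth stack with proper diagonal for which it fails. His work leaves two problems: to decide which smooth stacks have the property, and to answer Hansen's question for normal stacks. We solve both over $\C$.

\subsection{Summary of results}

\begin{void}
Let $X$ be a smooth connected stack. The stabilizers of its general points fit into a group scheme $G\to S$ over a smooth connected variety (\S\ref{void-elementary}), and the spaces $H^1(G_s^\circ)$ form a local system on $S$. Theorem \ref{thm-criterion} establishes the equivalence of three properties:
\begin{enumerate}
\item $X$ satisfies cohomological finite generation;
\item every open substack of $X$ has a finitely generated cohomology ring;
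\item the generic stabilizer has \emph{finite monodromy}, i.e.~$\pi_1(S,s)$ acts on $H^1(G_s^\circ)$ through a finite group.
\end{enumerate}

Condition (3) says nothing about special points of $X$, and it holds whenever the generic stabilizer is affine. For instance, the theorem applies to quasi-compact open substacks of the stack $\mathfrak M_{g,n}$ of prestable curves with $(g,n)\neq(1,0)$, whose diagonals need not be quasi-affine \cite{Kre}.
\end{void}

\begin{void}
The closest earlier results are \cite[Corollary 1.3]{Nat}, which gives (1) when the diagonal is quasi-affine, and \cite[Theorem 1.4(ii)]{Nat}, which shows that (2) fails for the classifying stack of the Legendre family. Nath constructs a faithful vector bundle on a modification of $X$ by flattening a coherent sheaf. No faithful bundle exists if the generic stabilizer is not affine. We use his flattening step only to treat the semisimple part of the generic stabilizer, and treat its central part by Hodge theory.

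All other stabilizers turn out to be controlled by the fundamental classes of the closures of strata. We prove this modulo a large prime $p$, by deforming elementary abelian $p$-subgroups. The use of these subgroups as test objects is due to Quillen \cite{Qui}, and Euler classes of strata appear in this role for group actions on manifolds in the work of Duflot \cite{Duf}.
\end{void}

\begin{void}
Smoothness cannot be weakened to normality. Theorem \ref{thm-normal} gives a normal stack with affine diagonal, finitely many points, and trivial generic stabilizer, whose cohomology ring is not finitely generated even modulo nilpotents. It is smooth away from three points.

The counterexamples with affine diagonal in \cite[Theorem 1.4(i), Remark 5.2]{Nat} are classifying stacks of non-isotrivial tori over nodal curves, built as in Grothendieck's example \cite[X, \S1.6]{SGA3}. Ours places the same kind of unipotent monodromy in the boundary of a normal stack.
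\end{void}

\begin{void}
Two things are not proved here. Unlike \cite{Nat}, we do not treat positive characteristic. We also do not know whether finite generation of the single ring $H^*(X)$ implies (3).

The criterion for smooth stacks occupies Section \ref{sect-criteria}. The normal example is constructed in Section \ref{sect-normal}, which can be read independently.
\end{void}

\section{Criteria for finite generation}
\label{sect-criteria}

For a point $x$ of a stack, we choose a maximal compact subgroup $K_x\subset G_x(\C)$ and a maximal torus $T_x\subset K_x$. Thus $T_x$ is a compact real torus, and $K_x\subset G_x(\C)$ is a homotopy equivalence. We view $H^*(BT_x)$ as a ring of polynomial functions on $H_1(T_x,\C)$. It is finite over the subalgebra generated by some homogeneous elements of positive degree exactly when their only common zero is the origin.

Here is the main result.

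\begin{thm}
\label{thm-criterion}
For a smooth connected stack $X$, these conditions are equivalent:
\begin{enumerate}
\item $X$ satisfies cohomological finite generation;
\item $H^*(U)$ is a finitely generated algebra for every open substack $U\subset X$;
\item the generic stabilizer of $X$ has finite monodromy.
\end{enumerate}
\end{thm}

We make (3) precise in \S\ref{sect-gerbes} and prove (1) $\Rightarrow$ (2) $\Rightarrow$ (3) in \S\ref{sect-necessity}. The converse is proved in \S\ref{sect-sufficiency}, using classes constructed in \S\ref{sect-generic}.

\subsection{Elementary stacks}
\label{sect-gerbes}

\begin{void}
\label{void-elementary}
Call a stack $U$ \emph{elementary} if it is equipped with:
\begin{enumerate}[(a)]
\item the structure of a gerbe $\pi:U\to M$ over a smooth connected variety;
\item a connected finite \'etale cover $S\to M$ and a lift $S\to U$,
\end{enumerate}
such that the stabilizer $G\to S$ of the lift is a smooth group scheme, $G/G^\circ\to S$ is finite \'etale, and $G(\C)\to S(\C)$ is a topological fiber bundle. In this case $U\times_MS=B_SG$. The preimage in $U$ of a nonempty Zariski open subset of $M$ is again elementary.

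Every nonempty reduced stack has an elementary open substack. Indeed, a dense open substack is a gerbe over a reduced algebraic space \cite[06RC]{Stacks}, which we shrink to a smooth connected variety. Gerbes are smooth morphisms, so they have sections \'etale locally. The algebraic conditions on $G$ hold at the generic point and spread out. The last condition holds after shrinking, since a morphism of complex varieties is a topological fiber bundle over a dense open subset of the target \cite[Corollaire 5.1]{Ver}.
\end{void}

\begin{void}
Let $U$ be elementary and let $\mathcal L$ be a local system on $U$ with coefficients in $\Q$ or $\F_p$. If $\Delta\subset M(\C)$ is open and contractible, and $x$ lies over $\Delta$, then restriction is an isomorphism:
\begin{equation}
\label{eq-local}
H^*(\pi^{-1}(\Delta),\mathcal L)\cong H^*(BG_x,\mathcal L).
\end{equation}
To see this, lift $\Delta$ to $S$. The two sides are computed by the nerves of $G|_\Delta$ and of $G_x$, and the inclusion of nerves is a homotopy equivalence in each degree.

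In particular, the sheaves $R^b\pi_*\mathcal L$ are local systems. The same applies to $B_SG^\circ\to S$, so $\pi_1(S,s)$ acts on the graded ring $H^*(BG_s^\circ)$. Suspension gives an equivariant isomorphism $H^2(BG_s^\circ)\cong H^1(G_s^\circ)$.

For a smooth connected stack $X$, we fix an elementary open substack $U\subset X$, which is necessarily dense. Condition (3) of Theorem \ref{thm-criterion} means that $\pi_1(S,s)$ acts on $H^1(G_s^\circ)$ through a finite group. The proof works for any choice of $U$ and $S$, so the condition does not depend on this choice.
\end{void}

\begin{lem}
\label{lem-pointwise}
Let $X$ be any stack and let $R$ be a polynomial $\Q$-algebra on finitely many generators of positive even degree, with a graded homomorphism $R\to H^*(X)$. Suppose that $H^*(BT_x)$ is finite over $R$ for every point $x$. Then $H^*(X,\mathcal K)$ is finite over $R$ for every $\mathcal K\in D^b_c(X)$. In particular, $X$ satisfies cohomological finite generation.
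\end{lem}
\begin{proof}
We may assume that $X$ is reduced and nonempty. Choose an elementary open substack $U$ on which the cohomology sheaves of $\mathcal K$ are local systems, and let $i:Z\to X$ be its complement. There is an exact sequence of $R$-modules:
$$
H^*(Z,i^!\mathcal K)\to H^*(X,\mathcal K)\to H^*(U,\mathcal K).
$$
By Noetherian induction and truncation, it is enough to treat $H^*(U,\mathcal L)$ for a local system $\mathcal L$.

For $x\in U$, the module $H^*(BG_x,\mathcal L)=(H^*(BG_x^\circ)\otimes\mathcal L_x)^{\pi_0(G_x)}$ embeds in $H^*(BT_x)\otimes\mathcal L_x$, so it is finite over $R$. The manifold $M(\C)$ is the interior of a compact manifold with boundary. It therefore has a finite open cover whose nonempty intersections are all contractible. Now apply \eqref{eq-local} and the Mayer--Vietoris spectral sequence.
\end{proof}

\subsection{(1) $\Rightarrow$ (2) $\Rightarrow$ (3)}
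\label{sect-necessity}

\begin{void}
If (1) holds and $j:U\to X$ is any open immersion, then $H^*(U)=H^*(X,Rj_*\Q)$ is finite over $H^*(X)$. This proves (2). The next proposition gives (2) $\Rightarrow$ (3).
\end{void}

\begin{prop}
Let $U$ be an elementary stack. If all open substacks of $U$ have finitely generated cohomology rings, then $\pi_1(S,s)$ acts on $H^*(BG_s^\circ)$ through a finite group.
\end{prop}
\begin{proof}
Let $r$ be the dimension of a maximal compact torus of $G_s$. There is nothing to prove if $r=0$ or if $M$ is a point, so we exclude these cases. Removing a point from $M$ lowers its Euler characteristic by one and does not change the monodromy group. We may thus assume $\chi(M)\neq0$.

The rings $H^*(BG_s)\subset H^*(BG_s^\circ)$ are finitely generated, evenly graded domains of Krull dimension $r$. Hence the numbers $h_b:=\dim H^b(BG_s)$ satisfy $h_b=O(b^{r-1})$, and $\sum_{b\le n}h_b\ge cn^r$ for some $c>0$.

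Consider the Leray spectral sequence $E_2^{a,b}=H^a(M,R^b\pi_*\Q)$. Since $M$ has the homotopy type of a finite complex, it has finitely many nonzero columns, and:
$$
\dim E_2^{a,b}=O(h_b),\qquad \sum_a(-1)^a\dim E_2^{a,b}=\chi(M)h_b.
$$
Take the alternating sum of dimensions in total degrees at most $n$. Passing from $E_2$ to $E_\infty$ changes it by at most the dimension of $E_2$ in total degree $n$. As $h_b=0$ for odd $b$, we obtain:
$$
\sum_{m\le n}(-1)^m\dim H^m(U)=\chi(M)\sum_{b\le n}h_b+O(n^{r-1}).
$$
It follows that $\sum_{m\le n}\dim H^m(U)$ grows at least like $n^r$. By hypothesis, $H^*(U)$ is a finite module over the finitely generated commutative ring $H^{\ev}(U)$. The latter therefore has Krull dimension at least $r$.

Let $H_0$ be the image of $H^{\ev}(U)\to H^*(BG_s^\circ)$. A class in the kernel vanishes on every fiber of $\pi$, since $M$ is connected. It lies in the first step of the Leray filtration, so it is nilpotent. Thus $H_0$ has dimension $r$, and the fraction field of $H^*(BG_s^\circ)$ is a finite extension of that of $H_0$. The group $\pi_1(S,s)$ fixes $H_0$, whose elements extend to $B_SG^\circ$. It consequently acts through the automorphism group of a finite field extension.
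\end{proof}

\subsection{The generic stabilizer}
\label{sect-generic}

\begin{void}
The cohomology of a stack carries a functorial mixed Hodge structure, obtained by applying Deligne's theory \cite[\S8]{Del} to a smooth hypercover; see \cite{Dhi}. We write $W_\bullet$ for the weight filtration. Recall that morphisms of mixed Hodge structures are strict for $W_\bullet$, and that $H^n$ of a smooth variety has weights in $[n,2n]$. For a connected algebraic group $H$, the isomorphism $H^2(BH)\cong H^1(H)$ respects mixed Hodge structures \cite[\S9.1]{Del}. So $H^2(BH)$ has weights at most $2$.
\end{void}

\begin{lem}
\label{lem-extension}
Let $Y$ be a smooth stack and $U'\subset Y$ a dense open substack. Every class $t\in W_2H^2(U')$ extends to $Y$.
\end{lem}
\begin{proof}
Removing a closed substack of codimension at least two does not change $H^2(Y)$. We may thus assume that $D:=Y\setminus U'$ is a smooth divisor. By the Gysin sequence, we must show that the residue of $t$ in $H^1(D)$ vanishes.

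Let $Q\to Y$ be a smooth surjection from an affine scheme, and let $Q_D$ be the preimage of $D$. The residue map $H^2(Q\setminus Q_D)\to H^1(Q_D)(-1)$ is a morphism of mixed Hodge structures whose target has weights at least $3$. Hence the residue of $t$ vanishes on $Q_D$.

It remains to see that $H^1(D)\to H^1(Q_D)$ is injective. We may work on one component of $D$. Since $D$ is smooth, restriction to a dense open substack is injective on $H^1$, so we may assume that $D$ is elementary, with base $M_D$. Then $H^1(D)=H^1(M_D)$, because $H^1(BG_x)=0$. Finally, a dominant morphism of smooth connected varieties is injective on $H^1$, as its image on fundamental groups has finite index. Apply this to a component of $Q_D$ mapping to $M_D$.
\end{proof}

\begin{prop}
\label{prop-generic}
Let $X$ be a smooth connected stack satisfying (3), and let $x\in U$. There are finitely many homogeneous classes of positive even degree in $H^*(X)$ whose restrictions to $BT_x$ have no common zero in $H_1(T_x,\C)\setminus\{0\}$.
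\end{prop}
\begin{proof}
Replace $S$ by a connected finite \'etale cover on which the local system $H^2(BG_s^\circ)$ is constant. Choose $s\in S$ over $x$ and identify $G_s$ with $G_x$. Put $U':=B_SG^\circ$. The morphism $U'\to U$ is finite \'etale, say of degree $d$.

We first extend it to a proper representable morphism $f:Y\to X$ with $Y$ smooth and connected and $f^{-1}(U)=U'$. Start with the normalization of $X$ in $U'$. Pull back to it the conormal sheaf of the unit section of the inertia stack of $X$. This coherent sheaf restricts on $U'$ to the coadjoint bundle $\Lie(G)^\vee$. As in \cite[Theorem 3.1]{Nat}, take the closure of $U'$ in the Grassmannian of its locally free quotients of rank $\dim G_s$. Then apply resolution of singularities, which is available for stacks in characteristic zero and is an isomorphism over the smooth locus \cite[\S5.1]{Tem}. The resulting stack $Y$ carries a vector bundle $\mathcal V$ extending $\Lie(G)^\vee$.

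Since $H^1(BG_s^\circ)=0$, the Leray spectral sequence of $U'\to S$ gives an exact sequence:
$$
H^2(U')\to H^2(BG_s^\circ)\to H^3(S)\to H^3(U').
$$
The last arrow is injective because $U'\to S$ has a section, so the first is surjective. By strictness, it is already surjective on $W_2H^2(U')$. Lemma \ref{lem-extension} then provides classes $t_1,\dots,t_k\in H^2(Y)$ whose restrictions span $H^2(BG_s^\circ)$.

Let $E\subset H^*(Y)$ consist of $t_1,\dots,t_k$ and the Chern classes of $\mathcal V$ of positive degree. Suppose that the restrictions of all elements of $E$ along $BT_x\to BG_s^\circ\to Y$ vanish at $v\in H_1(T_x,\C)$. Then every weight of $T_x$ on $\Lie(G_s)$ vanishes at $v$. Up to sign, these weights include the roots of $K_x^\circ$, so $v$ is fixed by the Weyl group $W^\circ$ of $K_x^\circ$. But $H^2(BG_s^\circ)=H^1(T_x)^{W^\circ}$ is dual to $H_1(T_x)^{W^\circ}$. The vanishing of the $t_i$ now forces $v=0$.

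To return to $X$, use the Gysin map $f_*:H^*(Y)\to H^*(X)$, which preserves degrees and restricts over $U$ to the transfer. Consider the classes:
$$
f_*(\eta^m),\qquad \eta\in E,\quad 1\le m\le d.
$$
As $T_x$ is connected, the cover $U'\to U$ pulls back to $d$ copies of $BT_x$. One of them maps to $U'$ as in the previous paragraph. Hence $f_*(\eta^m)$ restricts to $\eta_1^m+\dots+\eta_d^m$, where $\eta_1,\dots,\eta_d$ are the restrictions of $\eta$ to these copies. If these power sums vanish at $v$ for $1\le m\le d$, then all $\eta_i(v)$ vanish. If this happens for every $\eta\in E$, then $v=0$.
\end{proof}

\subsection{(3) $\Rightarrow$ (1)}
\label{sect-sufficiency}

\begin{void}
Let $p$ be an odd prime and $A$ an elementary abelian $p$-group. Identify $\F_p$ with the $p$th roots of unity in $\C$. First Chern classes of characters then identify $\Sym(A^\vee)$ with the quotient of $H^*(BA,\F_p)$ by its nilradical. Given an inclusion $A\subset G_x$, a class $\xi\in H^{\ev}(X,\Z)$ thus defines a polynomial function on $A\otimes\overline{\F}_p$.

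Let $\Xi\subset H^*(X,\Z)$ be a finite set of homogeneous classes of positive even degree. We say that $\Xi$ \emph{detects $x$ at $p$} if, for every elementary abelian $p$-subgroup $A\subset G_x$, its elements have no common zero in $(A\otimes\overline{\F}_p)\setminus\{0\}$.
\end{void}

\begin{lem}
\label{lem-detect-open}
If $X$ is a smooth connected stack satisfying (3), then there are an odd prime $p$ and a finite set $\Xi$ detecting every point of $U$ at $p$.
\end{lem}
\begin{proof}
Fix $x\in U$. Let $\Xi$ consist of integral lifts of nonzero multiples of the classes in Proposition \ref{prop-generic}. They restrict to homogeneous polynomials with integer coefficients on $H_1(T_x,\Z)$. For all large $p$, these have no common zero in $H_1(T_x,\overline{\F}_p)\setminus\{0\}$, so $H^*(BT_x,\F_p)$ is finite over the polynomial ring $\F_p[\Xi]$.

Choose such a prime $p$ which does not divide $\chi(K_x/T_x)=|N_{K_x}(T_x)/T_x|$. The transfer \cite{BG} shows that $H^*(BG_x,\F_p)\to H^*(BT_x,\F_p)$ is injective. Hence $H^*(BG_x,\F_p)$ is finite over $\F_p[\Xi]$. By \eqref{eq-local} and the connectedness of $M$, the same is true of $H^*(BG_y,\F_p)$ for every $y\in U$.

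A finite subgroup $A\subset G_y$ lies in a maximal compact subgroup. Restriction from a compact Lie group to a closed subgroup is a finite map on the mod $p$ cohomology of classifying spaces \cite[Corollary 2.4]{Qui}. So $H^*(BA,\F_p)$ is finite over $\F_p[\Xi]$, which gives the assertion.
\end{proof}

\begin{void}
The passage from $U$ to $X$ rests on the fact that a finite group of automorphisms deforms in every direction which it fixes.
\end{void}

\begin{lem}
\label{lem-deform}
Let $X$ be a smooth stack and $Z\subset X$ a smooth closed substack with normal bundle $\mathcal N$. Let $x\in Z$ and let $A\subset G_x$ be a finite abelian subgroup with $\mathcal N_x^A\neq0$. Then there are a point $x'\in X\setminus Z$ and an injection $A\to G_{x'}$ such that the two maps $H^*(X,\Z)\to H^*(BA,\Z)$ agree.
\end{lem}
\begin{proof}
Choose a smooth morphism $q:Q\to X$ from an affine scheme, a point $u\in Q$, and an isomorphism $\psi:x\cong q(u)$. Let $P$ be the fiber product over $X$ of copies of $Q$ indexed by $A$. It is a smooth separated algebraic space. It classifies objects $y$ of $X$ together with pairs $(u_a,\psi_a:y\cong q(u_a))$ for $a\in A$.

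The group $A$ acts on $P$ over $X$ by translating the indices, which gives a smooth morphism $[P/A]\to X$. Let $z\in P$ be given by $y=x$, $u_a=u$, and $\psi_a=\psi\circ a$. Translating the indices by $c\in A$ has the same effect on these data as composing with the automorphism $c$ of $x$. So $z$ is a fixed point. After replacing the action by its inverse if necessary, the induced homomorphism $A\to G_x$ is the given inclusion.

The fixed locus $F:=P^A$ is smooth, with tangent space $(T_zP)^A$ at $z$. The preimage $P_Z$ of $Z$ is smooth and $A$-stable, and its normal space at $z$ is the $A$-module $\mathcal N_x$. Since $(T_zP)^A$ surjects onto $\mathcal N_x^A\neq0$, every neighborhood of $z$ in $F(\C)$ contains points outside $P_Z$.

The morphism $F\times BA\to X$ assigns to each $z'\in F$, with image $x'\in X$, a homomorphism $A\to G_{x'}$. The locus where a given $a\neq1$ maps to the identity is closed, because the diagonal of $X$ is separated, and it does not contain $z$. We can therefore choose $z'\notin P_Z$ in the connected component of $z$ such that $A\to G_{x'}$ is injective. A path from $z$ to $z'$ in $F(\C)$ shows that the two restriction maps agree.
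\end{proof}

\begin{prop}
\label{prop-propagate}
Let $X$ be a smooth connected stack. If $\Xi$ detects every point of a dense open substack $U$ at $p$, then $\Xi$ is contained in a finite set which detects every point of $X$ at $p$.
\end{prop}
\begin{proof}
Choose open substacks $U=X_0\subset X_1\subset\dots\subset X_n=X$ such that each $Z_j:=X_j\setminus X_{j-1}$, with its reduced structure, is smooth and connected. Let $c_j>0$ be its codimension and $\mathcal N_j$ its normal bundle.

Since $\overline Z_j\setminus Z_j$ has codimension greater than $c_j$ in the smooth stack $X$, cohomology with supports in it vanishes in degrees at most $2c_j+1$. The Thom class of $Z_j$ therefore extends to a class with supports in $\overline Z_j$. Its image $\zeta_j\in H^{2c_j}(X,\Z)$ restricts on $Z_j$ to the top Chern class of $\mathcal N_j$.

We claim that $\Xi':=\Xi\cup\{\zeta_1,\dots,\zeta_n\}$ detects every point. If not, let $j$ be minimal such that some $x\in X_j$ is not detected. Then $j\ge1$ and $x\in Z_j$. Choose $A\subset G_x$ and a nonzero $v\in A\otimes\overline{\F}_p$ at which $\Xi'$ vanishes. Shrinking $A$, we may assume that no nontrivial character of $A$ vanishes at $v$.

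Write $\mathcal N_{j,x}$ as a sum of characters $\chi_1,\dots,\chi_{c_j}$ of $A$. Then:
$$
\chi_1(v)\cdots\chi_{c_j}(v)=\zeta_j(v)=0,
$$
so one of them is trivial. Apply Lemma \ref{lem-deform} to $Z_j\subset X_j$. It gives $x'\in X_{j-1}$ and an injection $A\to G_{x'}$ for which $\Xi'$ still vanishes at $v$. This contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Only (3) $\Rightarrow$ (1) remains. By Lemma \ref{lem-detect-open} and Proposition \ref{prop-propagate}, some finite set $\Xi$ detects every point of $X$ at some prime $p$.

Let $x\in X$. The restrictions of $\Xi$ to $BT_x$ cut out a closed subscheme of the projective space of lines in $H_1(T_x,\Z)$. Their reductions modulo $p$ are the polynomials attached to the subgroup $T_x[p]=H_1(T_x,\Z)/p$ of $G_x$. So this subscheme has empty fiber at $p$. Being proper over $\Z$, it also has empty generic fiber. Thus $H^*(BT_x)$ is finite over $\Q[\Xi]$, and Lemma \ref{lem-pointwise} applies.
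\end{proof}

\subsection{Consequences}

\begin{cor}
\label{cor-affine}
Let $X$ be a smooth connected stack. Suppose that the maximal semi-abelian quotient of the geometric generic fiber of $G^\circ\to S$ is defined over $\C$. Then $X$ satisfies cohomological finite generation. This applies whenever the general points of $X$ have affine stabilizers.
\end{cor}
\begin{proof}
Let $H$ be the semi-abelian variety over $\C$ in question. The kernel of the quotient map is connected, and is an extension of a semisimple group by a unipotent group. After shrinking $M$ and replacing $S$ by a finite \'etale cover, we obtain a surjection $G^\circ\to H\times S$ whose kernel has fibers of this form. These fibers have $H^1=0$. Hence the local system $H^1(G_s^\circ)\cong H^1(H)$ is constant, and Theorem \ref{thm-criterion} applies.

If general stabilizers are affine, the geometric generic fiber of $G^\circ$ has no nonzero abelian variety as a quotient, since such a quotient would spread out. Its maximal semi-abelian quotient is then a split torus.
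\end{proof}

\begin{void}
The stack $\mathfrak M_{g,n}$ of prestable curves is smooth, connected, and locally of finite type, with quasi-compact and separated diagonal. For $(g,n)\neq(1,0)$, a smooth pointed curve has an affine automorphism group. So all quasi-compact open substacks of $\mathfrak M_{g,n}$ satisfy cohomological finite generation.

For $(g,n)=(1,0)$, the groups $G_s^\circ$ are elliptic curves with varying $j$-invariant, and their monodromy is infinite. By Theorem \ref{thm-criterion}, no nonempty quasi-compact open substack of $\mathfrak M_{1,0}$ satisfies cohomological finite generation.
\end{void}

\section{A normal counterexample}
\label{sect-normal}

We glue three affine toric stacks in a cycle in \S\ref{sect-construction}. In \S\ref{sect-computation}, we identify the cohomology of the result modulo nilpotents and show that it is not Noetherian. All indices belong to $\Z/3$.

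\subsection{A cycle of three cones}
\label{sect-construction}

\begin{void}
Let $N_i$ be the lattice of rank four generated by symbols $w,a_i,b_i,a_{i+1},b_{i+1}$, subject to the relation:
\begin{equation}
\label{eq-relation}
a_i-b_i=a_{i+1}-b_{i+1}+w.
\end{equation}
Let $\sigma_i$ be the cone spanned by these five vectors. There are linear forms $\ell_i$ and $\ell_i'$ on $N_i$ with values:
$$
\begin{array}{c|ccccc}
 & w & a_i & b_i & a_{i+1} & b_{i+1}\\ \hline
\ell_i & 0&0&0&1&1\\
\ell_i' & 0&1&1&0&0
\end{array}
$$
They show that $\sigma_i$ is strongly convex, and that $\tau_i:=\langle w,a_i,b_i\rangle$ and $\tau_{i+1}=\langle w,a_{i+1},b_{i+1}\rangle$ are facets of $\sigma_i$ which meet in the ray $\langle w\rangle$. The three generators of either facet are part of a basis of $N_i$.
\end{void}

\begin{void}
\label{void-gluing}
Let $X_i$ be the quotient stack of the affine toric variety of $\sigma_i$ by its torus $N_i\otimes\Gm$. This variety is the space of $2\times3$ matrices of rank at most one, whose only singular point is the origin.

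The facet $\tau_i$ defines an open substack of both $X_{i-1}$ and $X_i$. Its generators identify each of them with $Y_i:=[\mathbb A^3/\Gm^3]$. Inside $X_i$, the intersection $Y_i\cap Y_{i+1}$ is the copy of $[\mathbb A^1/\Gm]$ belonging to $\langle w\rangle$, and all our identifications restrict to the identity on it. We may therefore glue $X_{i-1}$ and $X_i$ along $Y_i$ for all $i$. Denote the result by $X$.

The stack $X$ is normal and has finitely many points, of which three are singular. Its open dense point has trivial stabilizer. Its diagonal is affine. Indeed, the $X_i$ have affine diagonal, and the morphism $X_{i-1}\cap X_i\to X_{i-1}\times X_i$ is the composition:
$$
Y_i\to Y_i\times Y_i\to X_{i-1}\times X_i
$$
of an affine diagonal and an affine open immersion.
\end{void}

\subsection{Identification of $H^*(X)$ modulo nilpotents}
\label{sect-computation}

\begin{void}
Let $P_i$ be the ring of polynomial functions on $N_i\otimes\Q$. Let $P\subset P_0\times P_1\times P_2$ consist of the triples $(f_i)$ such that $f_{i-1}$ and $f_i$ agree on the span of $\tau_i$ for all $i$. This is a ring of piecewise polynomials, of the kind familiar from equivariant intersection theory on toric varieties \cite{Pay}.
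\end{void}

\begin{lem}
\label{lem-piecewise}
The quotient of $H^*(X)$ by its nilradical is $P$.
\end{lem}
\begin{proof}
The toric variety of a strongly convex cone of full dimension contracts equivariantly to its fixed point. Hence $H^*(X_i)=P_i$, with linear forms in degree two. Likewise, the cohomology rings of $Y_i$ and $[\mathbb A^1/\Gm]$ consist of polynomials on the spans of $\tau_i$ and $w$. The restriction maps are restrictions of polynomials.

The Mayer--Vietoris spectral sequence of the cover $\{X_i\}$ has three columns and vanishes in odd rows. It thus degenerates at $E_2$, so $H^*(X)$ surjects onto $E_2^{0,*}=P$. An element of the kernel vanishes on each of the three open substacks, so its cube is zero. Since $P$ is reduced, the lemma follows.
\end{proof}

\begin{lem}
\label{lem-constant}
For every $(f_i)\in P$, the polynomial $f_0$ is constant on the line $\Q w$.
\end{lem}
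\begin{proof}
Put $g_i(\alpha,\beta):=f_i(\alpha w+\beta(a_i-b_i))$. Relation \eqref{eq-relation} and the agreement of $f_i$ and $f_{i+1}$ on the span of $\tau_{i+1}$ give:
$$
g_i(\alpha,\beta)=f_i\big((\alpha+\beta)w+\beta(a_{i+1}-b_{i+1})\big)=g_{i+1}(\alpha+\beta,\beta).
$$
Going once around the cycle, we find $g_0(\alpha,\beta)=g_0(\alpha+3\beta,\beta)$. For $\beta\neq0$, the orbits of this substitution are infinite. So the polynomial $g_0$ does not involve $\alpha$. Now set $\beta=0$.
\end{proof}

\begin{thm}
\label{thm-normal}
The stack $X$ is normal, with affine diagonal and trivial generic stabilizer, and the quotient of $H^*(X)$ by its nilradical is not Noetherian. In particular, $H^*(X)$ is not finitely generated, and neither is $H^*(X,\Q_\ell)$ for any prime $\ell$.
\end{thm}
\begin{proof}
The geometric properties were checked in \S\ref{void-gluing}. By Lemma \ref{lem-piecewise}, we must show that $P$ is not Noetherian.

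The product $\ell_0\ell_0'$ vanishes on the spans of $\tau_0$ and $\tau_1$. So $h\mapsto(\ell_0\ell_0'h,0,0)$ identifies the $P$-module $P_0$ with an ideal of $P$. If $P$ were Noetherian, then $P_0$ would be a finite $P$-module. The same would hold for its quotient, the ring of polynomials on $\Q w$. This is impossible, because $P$ acts on that ring through constants by Lemma \ref{lem-constant}.

The last assertion follows from the comparison isomorphism $H^*(X,\Q_\ell)\cong H^*(X)\otimes\Q_\ell$.
\end{proof}

\end{document}
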